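\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lip}{\mathrm{Lip}_b(E)}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf BV functions in a Gelfand triple and the Skorohod representation:
a proof by almost maximizing vector fields}
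\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the structure theorem and the Skorohod
representation of R\"ockner, Zhu and Zhu for BV functions with respect to a
differentiable measure on a separable Banach space. The variation measure is
obtained from vector fields that almost attain the supremum defining the
variation. One elementary inequality for these fields gives its countable
additivity, the polar decomposition of the derivative, and the fact that it
charges no set of zero capacity. The Skorohod representation then follows from
the Revuz formula, applied to exponentials. The closability assumption in the
original statements turns out to be automatic.
\end{abstract}

\noindent{\footnotesize{\bf Mathematics Subject Classification}: 31C25, 26A45, 28C20, 60J55}

\smallskip
\noindent{\footnotesize{\bf Keywords}: BV function, differentiable measure,
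Gelfand triple, Dirichlet form, smooth measure, stochastic reflection problem}

\section{Introduction}

BV functions on an abstract Wiener space were introduced in [Fu00] and [FH01].
The theory was carried over to Gelfand triples in [RZZ12], and to non-Gaussian
differentiable measures $\mu$ on a Banach space $E$ in [RZZ15] (see also [BR13]).
The main result of [RZZ15] has two parts. The first [RZZ15, Theorem 3.2] says
that if $\rho\ge0$ and the functional
$$T(G)=\int_E D^*G\,\rho\,d\mu$$
has a finite supremum $V$ over smooth vector fields of length at most one, then
$T$ is given by a vector measure whose variation $\|d\rho\|$ is smooth for the
Dirichlet form $\frac12\int\la Du,Dv\ra\rho\,d\mu$. The second
[RZZ15, Theorem 3.4] decomposes the associated diffusion into a Wiener process,
a drift, and a term driven by the additive functional of $\|d\rho\|$. For
$\rho=I_U$ the last term is a reflection, and this is how the reflected
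stochastic quantization equation is solved there. The Gaussian version has
recently been used in [GR26].

The difficulty is that $E$ is not locally compact. In [RZZ15] it is handled by a
theorem going back to Fukushima ([Fu99], [FH01, Theorem 2.1]), which rests on
the transfer of the Dirichlet form to a locally compact space. That theorem
gives a smooth signed measure for each direction and identifies it with the
zero energy part of Fukushima's decomposition. The directional measures are then
assembled into a vector measure.

Parts of this argument have been simplified before. The existence of the
derivative measure was proved analytically in [AMMP10] for Gaussian $\mu$. The
work closest to ours is [DL18], where Da Prato and Lunardi construct the
directional measures for differentiable $\mu$ on a Hilbert space, using weak
compactness of balls and a $C^1$ partition of unity. These constructions concern
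existence; smoothness and the decomposition of the process need further
arguments. Brena and Gigli [BG22] prove absolute continuity with respect to
capacity for the total variation defined by relaxation on a metric measure
space. Beznea and C\^impean [BC17] obtain Fukushima's semimartingale criterion
from a theory of quasimartingale functions.

In this paper we prove both parts in full, starting from one observation. Choose
fields $G_n$ with $\|G_n\|\le1$ and $T(G_n)\ge V-1/n$. If $\|G\|\le u\le1$, then
$G+(1-u)G_n$ also has length at most one, and therefore
\begin{equation}\label{intro}
T(G)\le T(uG_n)+\frac1n .
\end{equation}
It follows that $T(uG_n)$ converges, uniformly in $0\le u\le 1$, to a positive
functional of $u$ that dominates $T$. By the product rule, $T(uG_n)$ is an
explicit integral of $u$ and $Du$. So the limit is small on functions that are
small in the Dirichlet space. Applied to distance functions, this shows that the
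limit is a measure. Applied to the functions defining capacity, it shows that
this measure is smooth.

Thus $\|d\rho\|$ is constructed in one step, with no directional measures,
change of topology or partition of unity. The proof of the first part uses only
the Daniell--Stone theorem and basic functional analysis. For the second part we
use the existence of the diffusion, quasi-continuous versions and the Revuz
correspondence, as recalled in Section 2. We do not need Fukushima's
decomposition, energy measures or a semimartingale criterion.

The auxiliary devices are classical. Distance functions to finite sets are used
as in Ulam's tightness theorem and in [RS92]; for criteria of the kind used in
Step 3 below, see [Pa79]. Truncation in closability proofs is standard and
appears, for example, in [DL18, Section 2]. Lemma \ref{dynkin} is a familiar
computation with the Revuz formula (cf. [FOT11, Section 5.4]), and Brownian
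motion is identified by exponential martingales, as in the usual proof of
L\'evy's theorem. Our contribution is the use of \eqref{intro} and the
resulting short proof.

Section 2 describes the setting. Section 3 contains the two theorems and their
proofs. In Section 4 we specialize to indicator functions.

\section{The Dirichlet form and its diffusion}

Let $E$ be a separable Banach space, and let $(H,\la\cdot,\cdot\ra,|\cdot|)$ be a
separable Hilbert space embedded continuously and densely in $E$. Thus
$E^*\subset H\subset E$. All dual pairings that extend the inner product of $H$
are written $\la\cdot,\cdot\ra$. Let $\cC=\cF C_b^1$ be the algebra of functions
$$u=f(\la l_1,\cdot\ra,\dots,\la l_d,\cdot\ra),\qquad
l_i\in E^*,\ f\in C_b^1(\R^d),\ d\in\mathbb N.$$
We write $Du:E\to H$ for the $H$-gradient and $\partial_lu=\la Du,l\ra$. The
algebra $\cC$ is contained in the space $\Lip$ of bounded Lipschitz functions.

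Fix a finite positive Borel measure $\mu\ne0$ on $E$. Let $H(\mu)$ be the space of
directions $l$ for which there is $\beta_l\in L^2(\mu)$ with
\begin{equation}\label{ibp}
\int\partial_lu\,d\mu=-\int u\beta_l\,d\mu,\qquad u\in\cC .
\end{equation}
We work under the standing assumption of [RZZ15].

\begin{hypothesis}\label{hyp}
$Q$ is a bounded symmetric operator on $H$, with an orthonormal basis
$\{e_j\}\subset E^*$ of eigenvectors whose eigenvalues are strictly positive,
and $Q^{1/2}(H)\subset H(\mu)$.
\end{hypothesis}

For $\rho\in L^1_+(\mu)$ put $m=\rho\mu$, let $F$ be the support of $m$, and set
$$\cE^\rho(u,v)=\frac12\int\la Du,Dv\ra\,dm,\qquad u,v\in\cC .$$
We write $\rho\in QR(E)$ if this form is closable in $L^2(m)$. Its closure
$(\cE^\rho,\cF^\rho)$ is then a Dirichlet form, $D$ extends to $\cF^\rho$, and
$\cF^\rho$ is a Hilbert space under
$\cE^\rho_1=\cE^\rho+(\cdot,\cdot)_{L^2(m)}$. By weak compactness, a bounded
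sequence in $\cF^\rho$ that converges in $L^2(m)$ has its limit in $\cF^\rho$
and converges to it weakly in $\cF^\rho$. Put
$$\cK=\{u\in\cF^\rho:0\le u\le1\ m\text{-a.e.}\},\qquad
\cK_0=\{u\in\cC:0\le u\le1\text{ on }E\}.$$

We need the following standard approximations. Let $c$ be the norm of the
embedding $H\subset E$.

\begin{lemma}\label{approx}
(i) If $\varphi\in\Lip$ has Lipschitz constant $a$, then $\varphi$ is the pointwise
limit of functions $\varphi_k\in\cC$ with $|\varphi_k|\le\|\varphi\|_\infty$ and
$|D\varphi_k|\le ca$. In particular, $\cC$ is dense in $L^p(\lambda)$ for every
finite Borel measure $\lambda$ and $1\le p<\infty$.

(ii) Let $\rho\in QR(E)$. Then every such $\varphi$ lies in $\cF^\rho$, with
$\cE^\rho(\varphi,\varphi)\le\frac12c^2a^2m(E)$. Moreover, $\cK_0$ is
$\cE_1^\rho$-dense in $\cK$.
\end{lemma}

\begin{proof}
(i) Let $(x_i)$ be dense in $E$. By the Hahn--Banach theorem there is a seminorm
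$q_k\le\|\cdot\|_E$, a maximum of finitely many functions $|\la l,\cdot\ra|$ with
$l\in E^*$, such that $q_k(x_i-x_j)=\|x_i-x_j\|_E$ for $i,j\le k$. McShane's
formula
$$x\mapsto\|\varphi\|_\infty\wedge\min_{i\le k}\big(\varphi(x_i)+a\,q_k(x-x_i)\big)$$
defines an $a$-Lipschitz function of finitely many linear functionals. It is
bounded by $\|\varphi\|_\infty$ in absolute value and equals $\varphi$ at
$x_1,\dots,x_k$. Mollify it in these finitely many variables, with uniform error
at most $1/k$. The resulting $\varphi_k\in\cC$ are $a$-Lipschitz and converge to
$\varphi$ at each $x_i$, hence everywhere. The last assertion holds because
$\Lip$ is dense in $L^p(\lambda)$.

(ii) The first assertion follows from (i) and weak compactness. For $u\in\cK$
take $v_k\in\cC$ converging to $u$ in $\cF^\rho$. Take smooth
$\eta_k:\R\to[0,1]$ with $|\eta_k'|\le1$ that converge uniformly to
$(t\vee0)\wedge1$. Then $\eta_k(v_k)\in\cK_0$ converges weakly to $u$ in
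$\cF^\rho$. Since $\cK_0$ is convex, $u$ lies in its norm closure.
\end{proof}

For $\rho\in QR(E)$ and open $O\subset E$, the capacity is
$$\Cp(O)=\inf\{\cE_1^\rho(w,w):w\in\cK,\ w=1\ m\text{-a.e. on }O\}.$$
For other sets it is the infimum over open supersets. Sets of zero capacity are
called exceptional; $E\setminus F$ is one of them. A finite measure is called
$\cE^\rho$-smooth if it charges no exceptional Borel set.

By [RS92], the form $(\cE^\rho,\cF^\rho)$ is quasi-regular and local. Hence the
last definition agrees with the usual one, and by [MR92, Chapters IV and V]
there is an associated $m$-symmetric diffusion
$M^\rho=(\Omega,\cM,\cM_t,\theta_t,X_t,P_z)$ on $F$, called the distorted process.
It is conservative because $\cE^\rho(1,1)=0$. Let $p_t$ be its transition
function, and put $P_\gamma=\int P_z\,\gamma(dz)$, with expectation
$\Ex_\gamma$. We recall two textbook facts, which are not used in the proof of
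Theorem \ref{structure}. Here q.e.\ means outside an exceptional set.

\begin{itemize}
\item[(P1)] Each element of $\cF^\rho$ has a quasi-continuous version, unique q.e.
Every convergent sequence in $\cF^\rho$ has a subsequence whose quasi-continuous
versions converge q.e.\ to that of the limit. For bounded Borel $h$ and $s>0$,
the function $p_sh$ is quasi-continuous and belongs to $\cF^\rho$.
See [MR92, Sections III.3 and IV.3].

\item[(P2)] (Revuz correspondence.) Each finite signed or complex measure $\kappa$
with smooth variation $|\kappa|$ has a continuous additive functional $A^\kappa$.
It depends linearly on $\kappa$, is increasing if $\kappa\ge0$, and has
$P_m$-integrable variation on bounded intervals. One has $A^m_t=t$ and
$dA^{f\kappa}_t=f(X_t)\,dA_t^\kappa$ for $f\in L^1(|\kappa|)$. For bounded Borel $h$,
$$\Ex_m[h(X_0)A_t^\kappa]=\int_0^t\!\!\int p_sh\,d\kappa\,ds .$$
See [FOT11, Section 5.1], in particular Theorem 5.1.3, and
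[MR92, Section VI.2] for the quasi-regular setting.
\end{itemize}

\section{BV functions and the Skorohod representation}

Fix numbers $c_j\ge1$, and let $H_1\subset H$ be the Hilbert space with norm
$\|x\|_{H_1}^2=\sum_jc_j^2\la x,e_j\ra^2$. Then $H_1\subset H\subset H_1^*$ is a
Gelfand triple. The space $H_0=Q^{1/2}(H)\cap H_1$ contains every $e_j$, so it is
dense in $H_1$. Let $\cG$ be the space of fields $G=\sum_{j=1}^dg_jl_j$ with
$g_j\in\cC$ and $l_j\in H_0$. By Lemma \ref{approx}, $\cG$ is dense in
$L^p(\lambda;H_1)$ for every finite Borel measure $\lambda$ and
$1\le p<\infty$. We write $\|G\|$ for the function
$z\mapsto\|G(z)\|_{H_1}$, and note that $\|G\|^2\in\cC$.

By \eqref{ibp}, the adjoint of $D:\cC\subset L^2(\mu)\to L^2(\mu;H)$ is given on
$\cG$ by
$$D^*G=-\sum_j(\partial_{l_j}g_j+g_j\beta_{l_j})\in L^2(\mu).$$
In particular,
\begin{equation}\label{product}
D^*(uG)=uD^*G-\la Du,G\ra\quad(u\in\cC),\qquad\int D^*G\,d\mu=0 .
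\end{equation}

\begin{definition}[{[RZZ15]}]
For $\rho\in L^2(\mu)$ set
$$T(G)=\int D^*G\,\rho\,d\mu,\qquad
V(\rho)=\sup\{T(G):G\in\cG,\ \|G\|\le1\text{ on }E\}.$$
We write $\rho\in BV(H,H_1)$ if $V(\rho)<\infty$. For $l\in E^*$ we write
$\rho\in BV_l(E)$ if there is a constant $C_l$ such that
$|\int\partial_lg\,\rho\,d\mu|\le C_l\|g\|_\infty$ for all $g\in\cC$.
\end{definition}

The following is [RZZ15, Theorem 3.2], with $\rho\in QR(E)$ as a conclusion
instead of an assumption.

\begin{theorem}\label{structure}
(i) $BV(H,H_1)\subset BV_l(E)$ for every $l\in H_0\cap E^*$.

(ii) Let $0\le\rho\in BV(H,H_1)$. There are a finite positive measure $\|d\rho\|$
on $E$ and a Borel map $\sigma_\rho:E\to H_1^*$ such that
\begin{equation}\label{rep}
\begin{gathered}
\int D^*G\,\rho\,d\mu=\int\la G,\sigma_\rho\ra\,\|d\rho\|\quad\text{for all }G\in\cG,\\
\|\sigma_\rho\|_{H_1^*}=1\quad\|d\rho\|\text{-a.e.}
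\end{gathered}
\end{equation}
These conditions determine $\|d\rho\|$, and they determine $\sigma_\rho$ up to
$\|d\rho\|$-null sets. One has $\|d\rho\|(E)=V(\rho)$. Moreover, $\rho$ and
$\rho+1$ belong to $QR(E)$, and $\|d\rho\|$ is both $\cE^\rho$-smooth and
$\cE^{\rho+1}$-smooth. In particular, both integrals in \eqref{rep} may be taken
over $F$.

(iii) If $\rho\in L^2(\mu)$ satisfies \eqref{rep} for some finite positive
measure $\|d\rho\|$ and Borel map $\sigma_\rho$, then $\rho\in BV(H,H_1)$ and
$V(\rho)=\|d\rho\|(E)$.

(iv) Let $W^{1,2}(E)$ be the domain of the closure of $(D,\cC)$ in $L^2(\mu)$.
Every $\rho\in W^{1,2}(E)$ lies in $BV(H,H)$ and satisfies \eqref{rep} with
$\|d\rho\|=|D\rho|\mu$ and $\sigma_\rho=I_{\{D\rho\ne0\}}D\rho/|D\rho|$. Its
variation is $V(\rho)=\int|D\rho|\,d\mu$.
\end{theorem}

\begin{proof}
(i) Since $\int\partial_lg\,\rho\,d\mu=-T(gl)-\int g\beta_l\rho\,d\mu$, we can take
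$C_l=V(\rho)\|l\|_{H_1}+\|\beta_l\rho\|_{L^1(\mu)}$.

\medskip
(ii) Write $V=V(\rho)$ and $m=\rho\mu$. Note that $D^*G\in L^1(m)$ for $G\in\cG$,
because $\rho\in L^2(\mu)$.

\smallskip
\emph{Step 1: closability.} Let $u_k\in\cC$, with $u_k\to0$ in $L^2(m)$ and
$Du_k\to Y$ in $L^2(m;H)$. We may assume that $u_k\to0$ $m$-a.e. For $\delta>0$ put
$v_k=\delta\sin(u_k/\delta)$. If $G\in\cG$ and $\|G\|\le1$, then
$|T(v_kG)|\le\delta V$, while \eqref{product} gives
$$T(v_kG)=\int\big(v_kD^*G-\cos(u_k/\delta)\la Du_k,G\ra\big)\,dm
\longrightarrow-\int\la Y,G\ra\,dm .$$
As $\delta$ is arbitrary, the last integral vanishes, and $Y=0$ by density. Hence
$\cE^\rho$ is well defined on $m$-classes and is closable.

\smallskip
\emph{Step 2: a positive functional.} Choose $G_n\in\cG$ with $\|G_n\|\le1$ and
$T(G_n)\ge V-1/n$. For bounded $u\in\cF^\rho$ define
$$\Lambda_n(u)=\int\big(uD^*G_n-\la Du,G_n\ra\big)\,dm ,$$
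so that $\Lambda_n(u)=T(uG_n)$ for $u\in\cC$. By dominated convergence in the
first term and weak convergence in the second,
\begin{equation}\label{contn}
u_k\in\cK,\ \ u_k\to u\text{ in }L^2(m),\ \ \sup_k\cE^\rho(u_k,u_k)<\infty
\quad\Longrightarrow\quad\Lambda_n(u_k)\to\Lambda_n(u).
\end{equation}

Let $u\in\cK_0$ and $G\in\cG$ with $\|G\|\le u$. Then $\|G+(1-u)G_n\|\le1$, so
$T(G)+T(G_n)-\Lambda_n(u)\le V$. Hence
\begin{equation}\label{key}
T(G)\le\Lambda_n(u)+\frac1n .
\end{equation}
The choices $G=0$ and $G=uG_j$ give
\begin{equation}\label{cauchy}
0\le\Lambda_n(u)+\frac1n,\qquad\Lambda_j(u)\le\Lambda_n(u)+\frac1n
\qquad\text{for all }j,n.
\end{equation}
By Lemma \ref{approx}(ii) and \eqref{contn}, these two inequalities hold for all
$u\in\cK$. So $\Lambda_n$ converges uniformly on $\cK$. The limit $\Lambda$ is a
positive linear functional on the span of $\cK$, which consists of all bounded
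elements of $\cF^\rho$ and contains $\Lip$. Clearly $\Lambda(1)=V$. From
\eqref{key} and scaling we get
\begin{equation}\label{dom}
T(G)\le\Lambda(u)\qquad\text{whenever }G\in\cG,\ u\in\cC,\ \|G\|\le u .
\end{equation}
From \eqref{contn} and uniform convergence we get
\begin{equation}\label{cont}
u_k\in\cK,\ \ u_k\to0\text{ in }L^2(m),\ \ \sup_k\cE^\rho(u_k,u_k)<\infty
\quad\Longrightarrow\quad\Lambda(u_k)\to0 .
\end{equation}

\smallskip
\emph{Step 3: $\Lambda$ is a measure.} The Daniell--Stone theorem
[Du02, Theorem 4.5.2] applies to a positive linear functional on a vector lattice
of functions containing the constants. It represents the functional by a measure
on the generated $\sigma$-algebra, provided the functional tends to zero along
every sequence that decreases pointwise to zero. We check this condition for
$\Lambda$ on $\Lip$.

Let $u_k\in\Lip$ with $1\ge u_k\downarrow0$, and let $\delta>0$. Take $(x_i)$ dense
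in $E$, and put $d_N(x)=1\wedge\min_{i\le N}\|x-x_i\|_E$. These functions are
$1$-Lipschitz and decrease to $0$. Hence $\Lambda(d_N)\to0$, by
Lemma \ref{approx}(ii) and \eqref{cont}. Choose $N_j$ with
$\Lambda(d_{N_j})\le4^{-j}\delta$, and set $w_k=\sum_{j=1}^k2^jd_{N_j}$. Then
$\Lambda(w_k)\le\delta$.

We claim that $u_k\le\delta+w_k$ for some $k$. If not, there are points $y_k$ with
$u_k(y_k)>\delta+w_k(y_k)$. Then $d_{N_j}(y_k)<2^{-j}$ for $k\ge j$, so $(y_k)$ is
totally bounded and has a cluster point $y$. Since $u_j(y_k)\ge u_k(y_k)>\delta$
for $k\ge j$, we get $u_j(y)\ge\delta$ for all $j$, a contradiction.

Thus $\lim_k\Lambda(u_k)\le\delta(V+1)$ for every $\delta>0$. We obtain a Borel
measure $\nu$ with $\Lambda(u)=\int u\,d\nu$ for $u\in\Lip$. In particular,
$\nu(E)=V$.

\smallskip
\emph{Step 4: smoothness.} Let $O$ be open, and let $w\in\cK$ equal $1$ $m$-a.e.\
on $O$. The Lipschitz functions
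$\varphi_j=1\wedge j\,\mathrm{dist}(\cdot,E\setminus O)$ increase to $I_O$, and
$\varphi_j\le w$ $m$-a.e. By positivity,
$$\nu(O)=\lim_j\Lambda(\varphi_j)\le\Lambda(w).$$
By \eqref{cont}, $\Cp(O_k)\to0$ therefore implies $\nu(O_k)\to0$ for open sets
$O_k$. So $\nu$ is $\cE^\rho$-smooth, and in particular $\nu(E\setminus F)=0$.

\smallskip
\emph{Step 5: the map $\sigma_\rho$.} For $t>0$, apply \eqref{dom} to $\pm G$ with
$u=\frac12(t+t^{-1}\|G\|^2)$. Minimizing over $t$ gives
$$|T(G)|\le V^{1/2}\,\|G\|_{L^2(\nu;H_1)} .$$
By the Riesz theorem for Hilbert spaces there is $\sigma\in L^2(\nu;H_1^*)$ with
$T(G)=\int\la G,\sigma\ra\,d\nu$ and $\int\|\sigma\|^2_{H_1^*}\,d\nu\le V$. The
definition of $V$ gives $V\le\int\|\sigma\|_{H_1^*}\,d\nu$. Hence
$$\int\big(\|\sigma\|_{H_1^*}-1\big)^2\,d\nu\le V-2V+V=0 ,$$
and \eqref{rep} holds with $\|d\rho\|=\nu$ and $\sigma_\rho=\sigma$.

Suppose that $(\nu',\sigma')$ also satisfies \eqref{rep}, and put
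$\lambda=\nu+\nu'$. Since $\cG$ is dense in $L^1(\lambda;H_1)$, we have
$\sigma\,d\nu/d\lambda=\sigma'\,d\nu'/d\lambda$ $\lambda$-a.e. Taking norms gives
$\nu=\nu'$, and then $\sigma=\sigma'$ $\nu$-a.e.

Finally, by \eqref{product}, $\rho+1$ defines the same functional $T$ as $\rho$.
What we have proved applies to $\rho+1$ and, by uniqueness, gives the same
measure. So $\rho+1\in QR(E)$ and $\nu$ is $\cE^{\rho+1}$-smooth.

\medskip
(iii) Clearly $V(\rho)\le\|d\rho\|(E)$. Let $s(z)\in H_1$ be the Riesz
representative of $\sigma_\rho(z)$, and choose $S_k\in\cG$ converging to $s$
$\|d\rho\|$-a.e. The fields $(\|S_k\|^2+1/k)^{-1/2}S_k$ belong to $\cG$, have length
at most one, and also converge to $s$ a.e. Inserting them in \eqref{rep} gives
$V(\rho)\ge\|d\rho\|(E)$.

\medskip
(iv) Step 1 with $\rho=1$ shows that $D$ is closable in $L^2(\mu)$. The identity
$\int D^*G\,\rho\,d\mu=\int\la G,D\rho\ra\,d\mu$ passes from $\rho\in\cC$ to
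$\rho\in W^{1,2}(E)$. This is \eqref{rep} with $H_1=H$, and (iii) applies.
\end{proof}

We turn to the process. Fix $0\le\rho\in BV(H,H_1)$ with $m=\rho\mu\ne0$. By
Theorem \ref{structure}, the diffusion $M^\rho$ and the positive continuous
additive functional $L=A^{\|d\rho\|}$ are defined. In the next lemma, $\cE^\rho$ is
extended bilinearly to complex functions.

\begin{lemma}\label{dynkin}
Let $u\in\cC+i\cC$, and let $\kappa$ be a finite complex measure with smooth
variation. Suppose that $\cE^\rho(u,v)=-\int v\,d\kappa$ for all $v\in\cC$. Then
$Y_t=u(X_t)-u(X_0)-A_t^\kappa$ is a continuous $P_m$-martingale.
\end{lemma}

\begin{proof}
By Lemma \ref{approx}(ii), (P1) and dominated convergence, the assumed identity
extends to all bounded quasi-continuous $v\in\cF^\rho$. For bounded Borel $h$ we
may therefore take $v=p_sh$. Since
$\frac d{ds}\int u\,p_sh\,dm=-\cE^\rho(u,p_sh)$ for $s>0$, (P2) and symmetry give
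\begin{align*}
\Ex_m[h(X_0)A_t^\kappa]&=-\int_0^t\cE^\rho(u,p_sh)\,ds
=\int u\,(p_th-h)\,dm\\
&=\Ex_m\big[h(X_0)\big(u(X_t)-u(X_0)\big)\big].
\end{align*}
Hence $\Ex_zY_t=0$ for $m$-a.e.\ $z$. Since $Y$ is additive and $m$ is invariant,
the Markov property gives $\Ex_m[Y_{s+t}-Y_s\mid\cM_s]=\Ex_{X_s}Y_t=0$.
\end{proof}

The following is [RZZ15, Theorem 3.4]. We normalize the smooth initial measure.
This loses nothing, since a nonzero smooth measure, finite or not, is
$\sigma$-finite and so has the same null sets as a probability measure.

\begin{theorem}\label{skorohod}
Let $\gamma$ be an $\cE^\rho$-smooth probability measure. Under $P_\gamma$ there is
an $\cM_t$-cylindrical Wiener process $W$ on $H$ such that, for every
$l\in H_1\cap Q^{1/2}(H)\cap E^*$, $P_\gamma$-a.s.\ for all $t\ge0$,
\begin{equation}\label{sk}
\la l,X_t-X_0\ra=\int_0^t\la l,dW_s\ra
+\frac12\int_0^t\la l,\sigma_\rho(X_s)\ra\,dL_s
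+\frac12\int_0^t\beta_l(X_s)\,ds .
\end{equation}
\end{theorem}

\begin{proof}
For $l\in H_0\cap E^*$ put
$$\kappa_l=\tfrac12\big(\la l,\sigma_\rho\ra\|d\rho\|+\beta_l\,m\big),\qquad
W_t(l)=\la l,X_t-X_0\ra-A_t^{\kappa_l}.$$
The measure $\kappa_l$ is finite and has smooth variation. By (P2), $A^{\kappa_l}_t$
is the sum of the last two terms of \eqref{sk}. So $W(l)$ is a continuous additive
functional, linear in $l$, and it remains to identify its law.

Taking $G=gl$ in \eqref{rep} gives $\int\partial_lg\,dm=-2\int g\,d\kappa_l$ for
$g\in\cC$. Let $u=e^{i\la l,\cdot\ra}$ and $v\in\cC$. Then $Du=iul$ and
$u\,\partial_lv=\partial_l(uv)-i|l|^2uv$, so
$$\cE^\rho(u,v)=\frac i2\int u\,\partial_lv\,dm
=-\int vu\,d\big(i\kappa_l-\tfrac12|l|^2m\big).$$
Put $B_t=iA_t^{\kappa_l}-\frac12|l|^2t$. By Lemma \ref{dynkin},
$Y_t=u(X_t)-u(X_0)-\int_0^tu(X_s)\,dB_s$ is a $P_m$-martingale. Since $B$ is
continuous and of finite variation, the process
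$$Z_t=e^{-B_t}u(X_t)=u(X_0)\exp\big(iW_t(l)+\tfrac12|l|^2t\big)$$
satisfies $dZ_t=e^{-B_t}dY_t$. It is thus a local martingale that is bounded on
bounded time intervals, and hence a martingale. Conditioning on $X_0$, we find for
each $t$ and $l$ a Borel set $N$ with $m(N)=0$ such that
\begin{equation}\label{char}
\Ex_z\,e^{iW_t(l)}=e^{-|l|^2t/2},\qquad z\in F\setminus N .
\end{equation}

For $s>0$ the function $p_sI_N$ is quasi-continuous and vanishes $m$-a.e. By (P1)
it vanishes q.e., so $P_\gamma(X_s\in N)=0$. Additivity, the Markov property and
\eqref{char} now give
$$\Ex_\gamma\big[e^{i(W_{s+t}(l)-W_s(l))}\mid\cM_s\big]=e^{-|l|^2t/2}.$$
By continuity of paths this also holds for $s=0$. By linearity in $l$, for any
$l_1,\dots,l_d\in H_0\cap E^*$ the process $(W(l_j))_{j\le d}$ is an
$\cM_t$-Brownian motion with covariance matrix $(\la l_j,l_k\ra)$. Since
$H_0\cap E^*$ is dense in $H$, the map $l\mapsto W(l)$ extends by isometry to a
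cylindrical Wiener process on $H$. Then $W_t(l)=\int_0^t\la l,dW_s\ra$, which is
\eqref{sk}.
\end{proof}

\begin{remark}
Given countably many directions $l$, adjoin the $e_j$ and take rational linear
combinations. The last paragraph of the proof, used for rational $s$ and $t$,
involves only countably many exceptional sets. So for all $z$ outside one
exceptional set, \eqref{sk} holds for these directions under $P_z$.
\end{remark}

\section{Examples}

For an indicator function, the term with $dL$ in \eqref{sk} acts only at the
boundary.

\begin{corollary}\label{refl}
Let $U$ be a Borel set with $\mu(U)>0$ and $\rho=I_U\in BV(H,H_1)$. Then the
distorted process stays in $\overline U$ and satisfies \eqref{sk}, and
$dL_t=I_{\partial U}(X_t)\,dL_t$.
\end{corollary}

\begin{proof}
By \eqref{product}, the function $1-\rho$ satisfies \eqref{rep} with the pair
$(\|d\rho\|,-\sigma_\rho)$. By Theorem \ref{structure}(ii), $\|d\rho\|$ is
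concentrated both on the support of $\rho\mu$ and on that of $(1-\rho)\mu$. Hence
it is concentrated on $\partial U$. Now use (P2) and Theorem \ref{skorohod}.
\end{proof}

\begin{example}
For a half-space the supremum defining $V$ is attained. Take $H_1=H$, a unit vector
$h\in H_0\cap E^*$, and $U=\{\la h,\cdot\ra\le a\}$ with $\mu(U)>0$. Let
$\rho_k=\eta_k(\la h,\cdot\ra)$, where the nonincreasing functions
$\eta_k\in C_b^1(\R;[0,1])$ converge pointwise to $I_{(-\infty,a]}$. If $G\in\cG$
and $|G|\le1$, then
$$\int D^*G\,\rho_k\,d\mu\le\int|D\rho_k|\,d\mu=-\int\partial_h\rho_k\,d\mu
=\int\rho_k\beta_h\,d\mu .$$
Letting $k\to\infty$ gives $T(G)\le\int_U\beta_h\,d\mu=T(-h)$ for $\rho=I_U$. So
$I_U\in BV(H,H)$ and $V(I_U)=T(-h)$. By \eqref{rep} this forces $\sigma_\rho=-h$,
and the boundary term in \eqref{sk} is $-\frac12\la l,h\ra L_t$.
\end{example}

When $\mu$ is one of the $P(\phi)_2$ measures of [RZZ15, Section 4], in finite or
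infinite volume, \eqref{sk} with $\rho=I_U$ is the reflected stochastic
quantization equation considered there. For more general regular sets $U$, the
hypothesis $I_U\in BV(H,H_1)$ is checked in [RZZ15, Theorem 3.3] with Pugachev's
Gauss--Ostrogradskii formula. That verification is a separate matter, and we do
not repeat it.

\end{document}
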